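\documentclass[reqno,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}^3}
\DeclareMathOperator{\dive}{div}
\newcommand{\pt}{\partial_t}
\newcommand{\rrho}{\sqrt{\rho}}
\newcommand{\rn}{\rho_n}
\newcommand{\rrn}{\sqrt{\rho_n}}
\newcommand{\un}{u_n}

\numberwithin{equation}{section}

\begin{document}

\title[Compactness for Quantum Navier-Stokes]{A short proof of compactness for the Quantum Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Antonelli and Spirito for the Quantum Navier-Stokes system on the three dimensional torus. By multiplying the local energy balance by a function of the total energy per unit mass, we show that the energy of a sequence of smooth solutions converges to the energy of the limit. The strong convergence of the kinetic, capillary and pressure terms follows in one step. The argument needs no effective velocity, no logarithmic bound and no truncation, and it applies to all positive viscosity and dispersive coefficients.
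\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Quantum Navier-Stokes (QNS) equations in $(0,T)\times\T$,
\begin{align}
&\pt\rho+\dive(\rho u)=0,\label{eq:qns1}\\
&\pt(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^{\gamma}-2\nu\dive(\rho Du)-2\kappa^2\rho\nabla\left(\frac{\Delta\rrho}{\rrho}\right)=0,\label{eq:qns2}
\end{align}
supplemented with
\begin{equation}\label{eq:id}
\rho|_{t=0}=\rho^0,\qquad (\rho u)|_{t=0}=\rho^0u^0.
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, $\nu>0$ measures the viscosity and $\kappa>0$ the dispersion. The system is a Korteweg model in the sense of \cite{DS}; for its kinetic derivation see \cite{BM}. Antonelli and Spirito \cite{AS} proved that, if $\kappa<\nu$ and $1<\gamma<3$, smooth solutions with suitably convergent data have a subsequence which converges strongly to a finite energy weak solution. Our aim is to give a simpler proof of their theorem.

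The obstacle is the vacuum. The energy and the Bresch-Desjardins (BD) entropy \cite{BD,BDL} give pointwise convergence of the velocities where the limit density is positive, but they do not prevent a vanishing amount of mass from carrying a fixed amount of kinetic energy. J\"ungel \cite{J} avoided this issue by using test functions weighted by the density, while a cold pressure is added in \cite{GLV} and drag forces in \cite{VY2}. For $\kappa=0$, Mellet and Vasseur \cite{MV} resolved it by propagating a bound on $\int\rho|u|^2\log(1+|u|^2)$.

For $\kappa>0$ the dispersive term obstructs their computation. In \cite{AS} this term is removed by passing to the effective velocity $w=u+(\nu-\sqrt{\nu^2-\kappa^2})\nabla\log\rho$. One then derives the system for $(\rho,w)$, its energy identity and a logarithmic estimate for $w$. The convergence follows from an $H^2$ inequality for $\rrho$, two applications of the Aubin-Lions lemma and a truncation of $w$. The proofs of strong convergence for \eqref{eq:qns1}-\eqref{eq:qns2} that we know of all go through this change of variables, which is also used in the existence theory of \cite{AS1} and in recent work on large strong solutions, see \cite{GHL} and its references. Lacroix-Violet and Vasseur \cite{LV}, building on \cite{VY1}, took a different route and proved existence and stability of solutions renormalized in the velocity, for all $\kappa\geq0$ and $\gamma>1$; see \cite{JP} for an extension to other capillarities. Their stability theorem gives the strong convergence of $\rrn\,\varphi(\un)$ for bounded $\varphi$, but not that of $\rrn\un$.

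We keep the dispersive term and work with the total energy per unit mass,
\begin{equation}\label{eq:e}
e=1+\frac{|u|^2}{2}+\frac{\kappa^2}{2}|\nabla\log\rho|^2+\frac{\rho^{\gamma-1}}{\gamma-1},
\end{equation}
normalized so that $e\geq1$. In the balance law for $e$, dispersion and pressure appear only inside a divergence, and the viscous source has a favourable sign. Multiplying this law by $1-e^{\theta-1}\geq0$, with $0<\theta<1$, and integrating by parts once, we find that
\[
\int\rho\Big(e-\frac{e^\theta}{\theta}\Big)\quad\text{increases by at most }C(1-\theta)\text{ on }[0,T].
\]
The quantity $\rn e_n^\theta$ passes to the limit by H\"older's inequality, also on the vacuum. Letting $\theta\to1$ we see that the energy passes to the limit too, and convergence of norms gives all the strong convergences at once. Besides this computation we use only the BD identity, the Sobolev inequality and one application of the Aubin-Lions lemma. The restriction $\kappa<\nu$ disappears, and so does the higher integrability of the data.

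Several ingredients are borrowed. The use of $\nabla\log\rho$ as a second velocity comes from \cite{BGDD,BCNV,BGL}, and the local energy balance of a Korteweg fluid goes back to \cite{DS}. Nonlinear multipliers of the kinetic energy are the idea of \cite{MV}. From \cite{LV} we take the device of using a renormalizing function with small second derivative, and of removing it after the limit in $n$. What we have not found in the literature is the renormalization of the whole of $e$, and the resulting direct proof that the energy converges.

Section \ref{sect:defs} contains the definitions and the statement of the theorem. In Section \ref{sect:apriori} we derive two identities and one inequality for smooth solutions, and in Section \ref{sect:main} we pass to the limit.

\section{Notations, Definitions and Main Result}\label{sect:defs}

\subsection*{Notations}
We fix $0<T<\infty$ and set $Q=(0,T)\times\T$. Unless a domain is indicated, $\int$ and $\iint$ are integrals over $\T$ and $Q$, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$, $(\dive A)_i=\sum_j\partial_jA_{ij}$ and $Du=(\nabla u+\nabla u^T)/2$. The letter $e$ always denotes the function \eqref{eq:e}. We write $\dot f=\pt f+u\cdot\nabla f$, so that for smooth solutions of \eqref{eq:qns1}
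\begin{equation}\label{eq:transport}
\rho\dot f=\pt(\rho f)+\dive(\rho fu),\qquad \frac{d}{dt}\int\rho f=\int\rho\dot f.
\end{equation}

\subsection*{Weak Solutions}
For smooth $u$ and smooth $\rho>0$ one has
\begin{gather}
2\rho\nabla\left(\frac{\Delta\rrho}{\rrho}\right)=\dive(\rho\nabla^2\log\rho)=\nabla\Delta\rho-4\dive(\nabla\rrho\otimes\nabla\rrho),\label{eq:quantum}\\
\rrho\,(\rrho\,\nabla u)=\nabla(\rho u)-2\rrho u\otimes\nabla\rrho.\label{eq:visc}
\end{gather}
These identities lead to the notion of solution used in \cite{AS}. We write it with the signs dictated by \eqref{eq:qns2}, and we interpret the dissipation through \eqref{eq:visc}, as in \cite{LV}.

\begin{definition}\label{def:ws}
A finite energy weak solution of \eqref{eq:qns1}-\eqref{eq:id} is a pair $(\rho,u)$, $\rho\geq0$, with the following properties.
\begin{enumerate}
\item $\rho\in L^\infty(0,T;L^\gamma)$, $\rrho u\in L^\infty(0,T;L^2)$ and $\rrho\in L^\infty(0,T;H^1)$.
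\item For every scalar $\phi\in C_c^\infty([0,T)\times\T)$,
\[
\int\rho^0\phi(0)+\iint\big(\rho\,\pt\phi+\rho u\cdot\nabla\phi\big)=0.
\]
\item For every vector field $\psi\in C_c^\infty([0,T)\times\T)$,
\begin{align*}
&\int\rho^0u^0\cdot\psi(0)+\iint\big(\rho u\cdot\pt\psi+\rrho u\otimes\rrho u:\nabla\psi+\rho^\gamma\dive\psi\big)\\
&\quad+\nu\iint\big(\rho u\cdot(\Delta\psi+\nabla\dive\psi)+4\rrho u\otimes\nabla\rrho:D\psi\big)\\
&\quad+\kappa^2\iint\big(4\nabla\rrho\otimes\nabla\rrho:\nabla\psi-\rho\,\Delta\dive\psi\big)=0.
\end{align*}
\item There is a matrix field in $L^2(Q)$, denoted by $\rrho\,\nabla u$, which vanishes on $\{\rho=0\}$ and satisfies \eqref{eq:visc} in the sense of distributions. Its symmetric part $\rrho Du$ satisfies, for a.e. $t$,
\[
E(t)+2\nu\int_0^t\!\!\int|\rrho Du|^2\leq E(0),\qquad E=\int\Big(\frac{\rho|u|^2}{2}+2\kappa^2|\nabla\rrho|^2+\frac{\rho^\gamma}{\gamma-1}\Big),
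\]
where $E(0)$ is the energy of $(\rho^0,u^0)$.
\end{enumerate}
\end{definition}

\subsection*{Main Result}
We only ask that the data converge in the energy space. Namely, for some $\rho^0\geq0$ and $u^0$,
\begin{equation}\label{eq:hyp}
\sqrt{\rn^0}\to\sqrt{\rho^0}\ \text{ in }H^1(\T),\qquad \sqrt{\rn^0}\,\un^0\to\sqrt{\rho^0}\,u^0\ \text{ in }L^2(\T).
\end{equation}

\begin{theorem}\label{teo:main}
Let $\nu,\kappa>0$ and $1<\gamma\leq3$. Let $(\rn,\un)$, with $\rn>0$, be smooth solutions of \eqref{eq:qns1}-\eqref{eq:qns2} whose initial values satisfy \eqref{eq:hyp}. Then there is a finite energy weak solution $(\rho,u)$ of \eqref{eq:qns1}-\eqref{eq:id} such that, along a subsequence,
\begin{equation}\label{eq:main}
\begin{aligned}
\rrn&\to\rrho&&\text{strongly in }L^2(0,T;H^1(\T)),\\
\rrn\un&\to\rrho u&&\text{strongly in }L^2(Q),\\
\rn^\gamma&\to\rho^\gamma&&\text{strongly in }L^1(Q).
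\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:data}
This contains the main theorem of \cite{AS}. There $\rho^0$ is positive, and the hypotheses include, for some $\tau>0$,
\begin{equation}\label{eq:hypAS}
\begin{gathered}
(\rn^0,\rn^0\un^0)\to(\rho^0,\rho^0u^0)\ \text{ in }L^1,\qquad \nabla\sqrt{\rn^0}\to\nabla\sqrt{\rho^0}\ \text{ in }L^2,\\
\sup_n\big\|\sqrt{\rn^0}\,\un^0\big\|_{2+\tau}<\infty.
\end{gathered}
\end{equation}
The first half of \eqref{eq:hyp} follows from $|\sqrt a-\sqrt b|^2\leq|a-b|$. On $\{\rho^0>0\}$ the functions $\sqrt{\rn^0}\un^0=\rn^0\un^0/\sqrt{\rn^0}$ converge in measure to $\sqrt{\rho^0}u^0$, hence in $L^2$ by the $L^{2+\tau}$ bound. This gives the second half.
\end{remark}

\begin{remark}
One may also let $\rho^0$ vanish on a set $V$ of positive measure. Then \eqref{eq:hypAS} does not suffice for \eqref{eq:main}, as the constant solutions $\rn=n^{-2}$, $\un=(n,0,0)$ show. In this case the bound
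\[
\int\rn^0\Big(1+\frac{|w_n^0|^2}{2}\Big)\log\Big(1+\frac{|w_n^0|^2}{2}\Big)\leq C,\qquad w_n^0=\un^0+c\nabla\log\rn^0,
\]
which is used in \cite{AS} for a fixed $c>0$, has to be counted among the hypotheses. With it \eqref{eq:hyp} holds again. Indeed, $\int_V\rn^0|w_n^0|^2\leq M^2\int_V\rn^0+2C/\log(1+M^2/2)$ for every $M>0$, so $\sqrt{\rn^0}w_n^0\to0$ in $L^2(V)$. Since $\nabla\sqrt{\rho^0}=0$ a.e. on $V$, also $\sqrt{\rn^0}\un^0\to0$ in $L^2(V)$. Outside $V$, Remark \ref{rem:data} applies.
\end{remark}

\section{A priori estimates}\label{sect:apriori}
In this section $(\rho,u)$ is a smooth solution with $\rho>0$, and $C$ depends only on $\nu$, $\kappa$ and $\gamma$. We set
\[
v=\nabla\log\rho,\qquad h=\frac{\rho^{\gamma-1}}{\gamma-1},\qquad S=2\nu Du+\kappa^2\nabla v-\rho^{\gamma-1}\mathbb I.
\]
The matrices $\nabla v$ and $S$ are symmetric, $e=1+\frac12|u|^2+\frac{\kappa^2}{2}|v|^2+h$, and $\int\rho e=\int\rho+E$. The equations give
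\begin{equation}\label{eq:sys}
\rho\dot u=\dive(\rho S),\qquad \rho\dot v=-\dive(\rho\nabla u^T),\qquad \rho\dot h=-\rho^\gamma\dive u.
\end{equation}
The first is \eqref{eq:qns2} combined with \eqref{eq:quantum}, and the third follows from $\dot\rho=-\rho\dive u$. For the second, the gradient of $\pt\log\rho+u\cdot v=-\dive u$ reads $\dot v=-\nabla u^Tv-\nabla\dive u$.

We begin with the energy balance in local form.

\begin{lemma}\label{lem:energy}
With $F=Su-\kappa^2(v\cdot\nabla)u$ we have
\begin{equation}\label{eq:local}
\rho\dot e+2\nu\rho|Du|^2=\dive(\rho F).
\end{equation}
In particular, $\frac{d}{dt}E+2\nu\int\rho|Du|^2=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:sys},
\begin{align*}
\rho\dot e&=u\cdot\dive(\rho S)-\kappa^2v\cdot\dive(\rho\nabla u^T)-\rho^\gamma\dive u\\
&=\dive(\rho F)-\rho\big(S:\nabla u-\kappa^2\nabla u^T:\nabla v+\rho^{\gamma-1}\dive u\big).
\end{align*}
Since $\nabla v$ is symmetric, the last bracket equals $2\nu|Du|^2$.
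\end{proof}

Next comes the BD identity \cite{BD,BDL,J}, in a form convenient for us.

\begin{lemma}\label{lem:bd}
We have
\begin{equation}\label{eq:bd}
\frac{d}{dt}\int\rho\big(u\cdot v+\nu|v|^2\big)+\int\rho\big(|\nabla u|^2+\kappa^2|\nabla v|^2\big)+\frac4\gamma\int|\nabla\rho^{\gamma/2}|^2=2\int\rho|Du|^2.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:transport} and \eqref{eq:sys}, the time derivative equals
\[
\int\big(v\cdot\rho\dot u+(u+2\nu v)\cdot\rho\dot v\big)=\int\rho\big(-S:\nabla v+\nabla u^T:(\nabla u+2\nu\nabla v)\big).
\]
The terms containing $\nu$ cancel because $\nabla v$ is symmetric. It remains to use $\nabla u^T:\nabla u=2|Du|^2-|\nabla u|^2$ and $\int\rho^\gamma\dive v=-\frac4\gamma\int|\nabla\rho^{\gamma/2}|^2$.
\end{proof}

The following inequality is the heart of the proof. Put
\[
G=|\nabla u|+|\nabla v|+\rho^{\gamma-1}.
\]

\begin{lemma}\label{lem:key}
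For every $\theta\in(0,1)$,
\begin{equation}\label{eq:key}
\frac{d}{dt}\int\rho\Big(e-\frac{e^\theta}{\theta}\Big)\leq C(1-\theta)\int\rho\,G^2.
\end{equation}
\end{lemma}
\begin{proof}
We have $|u|+|v|\leq C\sqrt e$, $|S|\leq CG$ and $\nabla e=\nabla u^Tu+\kappa^2(\nabla v)v+\rho^{\gamma-1}v$. Hence
\[
|F|+|\nabla e|\leq C\sqrt e\,G.
\]
Multiply \eqref{eq:local} by $1-e^{\theta-1}\geq0$, discard the dissipation and integrate by parts:
\[
\frac{d}{dt}\int\rho\Big(e-\frac{e^\theta}{\theta}\Big)\leq-(1-\theta)\int\rho\,e^{\theta-2}F\cdot\nabla e\leq C(1-\theta)\int\rho\,e^{\theta-1}G^2.
\]
Since $e^{\theta-1}\leq1$, this proves \eqref{eq:key}.
\end{proof}

\begin{remark}
The multiplier $1+\log e$ gives in the same way $\frac{d}{dt}\int\rho\,e\log e\leq C\int\rho\,G^2$. Thus an estimate of Mellet-Vasseur type holds for all $\nu,\kappa>0$, provided it is stated for the total energy. We shall not use it.
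\end{remark}

\section{Proof of Theorem \ref{teo:main}}\label{sect:main}
A subscript $n$ marks the quantities associated with $(\rn,\un)$. From now on $C$ may depend on $T$ and on the sequence of data, but not on $n$ or $\theta$. Subsequences are not relabelled.

\subsection*{Bounds independent of $n$}
Define $e^0$ by \eqref{eq:e} on $\{\rho^0>0\}$, reading $\nabla\log\rho^0$ as $2\nabla\sqrt{\rho^0}/\sqrt{\rho^0}$, and set $e^0=1$ elsewhere. Recall that $\nabla\sqrt{\rho^0}=0$ a.e. on $\{\rho^0=0\}$, and that $H^1(\T)\subset L^{2\gamma}(\T)$ because $\gamma\leq3$. Therefore \eqref{eq:hyp} gives, along a subsequence,
\begin{equation}\label{eq:init}
(\rn^0,\rn^0e_n^0)\to(\rho^0,\rho^0e^0)\ \text{ in }L^1(\T)\text{ and a.e.},\qquad E_n(0)\to E(0).
\end{equation}

\begin{lemma}\label{lem:bounds}
We have
\begin{equation}\label{eq:bounds}
\sup_t\int\rn e_n+\iint\rn G_n^2\leq C.
\end{equation}
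\end{lemma}
\begin{proof}
Conservation of mass, Lemma \ref{lem:energy} and \eqref{eq:init} bound $\sup_t\int\rn e_n$ and $\iint\rn|D\un|^2$. Since $|\un\cdot v_n|+|v_n|^2\leq Ce_n$, integrating \eqref{eq:bd} in time bounds $\iint\rn(|\nabla\un|^2+|\nabla v_n|^2)$, and shows that $\rn^{\gamma/2}$ is bounded in $L^2(0,T;H^1)$. Finally, $\frac32(\gamma-1)\leq\gamma$, so the H\"older and Sobolev inequalities give
\[
\int\rn^{2\gamma-1}\leq\|\rn^\gamma\|_3\,\|\rn^{\gamma-1}\|_{3/2}\leq C\|\rn^{\gamma/2}\|_{H^1}^2\|\rn\|_\gamma^{\gamma-1}\leq C\|\rn^{\gamma/2}\|_{H^1}^2.\qedhere
\]
\end{proof}

\subsection*{Convergence}
We use the Aubin-Lions lemma in the form of \cite[Corollary 4]{S}. Let $X\subset B\subset Y$ be continuously embedded Banach spaces, the first embedding being compact. If $f_n$ is bounded in $L^1(0,T;X)$ and $\pt f_n$ is bounded in $L^1(0,T;Y)$, then $f_n$ is relatively compact in $L^1(0,T;B)$.

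\begin{lemma}\label{lem:ae}
There are $\rho\geq0$, $u$ and $v$ such that, along a subsequence, $\rn\to\rho$ in $L^1(Q)$ and a.e., and $(\un,v_n)\to(u,v)$ a.e. on $P=\{\rho>0\}$.
\end{lemma}
\begin{proof}
Let $Z_n=\rn(1,\un,v_n)$. By \eqref{eq:transport} and \eqref{eq:sys}, $\pt Z_n=\dive\Sigma_n$, where $\Sigma_n$ has the blocks
\[
-\rn\un,\qquad \rn(S_n-\un\otimes\un),\qquad -\rn(\nabla\un^T+v_n\otimes\un).
\]
Since $\nabla\rn=\rn v_n$, we obtain
\[
|Z_n|+|\nabla Z_n|+|\Sigma_n|\leq C\rn(e_n+G_n)\leq C\rn(e_n+G_n^2),
\]
which is bounded in $L^1(Q)$ by \eqref{eq:bounds}. The Aubin-Lions lemma with $X=W^{1,1}$, $B=L^1$ and $Y=H^{-3}$ shows that a subsequence of $Z_n$ converges in $L^1(Q)$ and a.e. On $P$ we divide by the first component.
\end{proof}

Outside $P$ we set $u=v=0$. We define $h=\rho^{\gamma-1}/(\gamma-1)$ and $e=1+\frac12|u|^2+\frac{\kappa^2}{2}|v|^2+h$. Then $e_n\to e$ a.e. on $P$, and $\rho e\in L^\infty(0,T;L^1)$ by Fatou's lemma.

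\begin{lemma}\label{lem:strong}
We have $\limsup_n\iint\rn e_n\leq\iint\rho e$, and \eqref{eq:main} holds.
\end{lemma}
\begin{proof}
Fix $\theta\in(0,1)$. For every measurable $A\subset Q$, H\"older's inequality gives
\[
\iint_A\rn e_n^\theta\leq\Big(\iint_A\rn\Big)^{1-\theta}\Big(\iint\rn e_n\Big)^\theta\leq C\Big(\iint_A\rn\Big)^{1-\theta}.
\]
As $\rn\to\rho$ in $L^1(Q)$, the sequence $\rn e_n^\theta$ is uniformly integrable and its integral over $Q\setminus P$ tends to zero. On $P$ it converges a.e., so Vitali's theorem gives $\iint\rn e_n^\theta\to\iint\rho e^\theta$. By \eqref{eq:init}, the same argument gives $\int\rn^0(e_n^0)^\theta\to\int\rho^0(e^0)^\theta$.

Now integrate \eqref{eq:key} over $(0,t)$, use \eqref{eq:bounds}, integrate over $t\in(0,T)$ and let $n\to\infty$. We get
\[
\limsup_n\iint\rn e_n\leq\frac1\theta\iint\rho e^\theta+T\int\rho^0\Big(e^0-\frac{(e^0)^\theta}{\theta}\Big)+C(1-\theta).
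\]
As $\theta\to1$, the right-hand side tends to $\iint\rho e$ by dominated convergence. This is the first claim.

For the second, let
\[
\Psi_n=\rrn\Big(1,\frac{\un}{\sqrt2},\frac{\kappa v_n}{\sqrt2},\sqrt{h_n}\Big),\qquad |\Psi_n|^2=\rn e_n,
\]
and define $\Psi$ likewise from $(\rho,u,v,h)$. The sequence $\Psi_n$ is bounded in $L^2(Q)$ and converges to $\Psi$ a.e. on $P$, hence weakly in $L^2(P)$. Since $\Psi=0$ outside $P$, it follows that $\iint\Psi_n\cdot\Psi\to\iint|\Psi|^2$. Therefore
\[
\limsup_n\iint|\Psi_n-\Psi|^2=\limsup_n\iint\rn e_n-\iint\rho e\leq0.
\]
Thus $\rrn$, $\rrn\un$, $2\nabla\rrn=\rrn v_n$ and $\rn^{\gamma/2}$ converge in $L^2(Q)$ to $\rrho$, $\rrho u$, $\rrho v$ and $\rho^{\gamma/2}$. In particular $\rrho v=2\nabla\rrho$, and \eqref{eq:main} follows.
\end{proof}

It remains to check Definition \ref{def:ws}. Condition (1) follows from $\rho e\in L^\infty(0,T;L^1)$. The smooth solutions satisfy (2) and (3). Each space-time integrand there is a derivative of the test function times either $\rn^\gamma$ or a product of two of $\rrn$, $\rrn\un$, $\nabla\rrn$. Hence (2) and (3) pass to the limit by \eqref{eq:main} and \eqref{eq:hyp}.

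For (4), by \eqref{eq:bounds} we may assume that $\rrn\nabla\un\rightharpoonup\mathcal T$ weakly in $L^2(Q)$. By \eqref{eq:main} we can pass to the limit in \eqref{eq:visc}, which then holds with $\rrho\,\nabla u:=\mathbf 1_P\mathcal T$. Along a further subsequence, \eqref{eq:main} also gives $E_n(t)\to E(t)$ for a.e. $t$. The energy inequality now follows from
\[
E_n(t)+2\nu\int_0^t\!\!\int\rn|D\un|^2=E_n(0),
\]
from \eqref{eq:init} and from the weak lower semicontinuity of the $L^2$ norm. The proof of Theorem \ref{teo:main} is complete.\qed

\end{document}
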